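\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mass}{\mathrm{mass}_b}

\begin{document}

\title[A Divergence Identity for the Mass of Toric 4-Manifolds]
{A Divergence Identity for the Mass of Toric ALE and ALF 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alaee, Khuri, and Kunduri that compares the mass of a toric ALE or ALF 4-manifold of nonnegative scalar curvature with that of the gravitational instanton having the same rod data. From the matrix logarithm of one metric relative to the other we build a vector field on the orbit space. Its divergence is the scalar curvature density plus a sum of squares, its flux at infinity is the difference of the masses, and its flux through the axis is the difference of the angle defects. The inequality, an exact formula for the deficit, and rigidity follow from one application of the divergence theorem.
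\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By the positive mass theorem of Schoen-Yau \cite{SY} and Witten \cite{Witten}, Euclidean space has the least mass among asymptotically Euclidean manifolds of nonnegative scalar curvature. For asymptotically locally Euclidean (ALE) and asymptotically locally flat (ALF) manifolds the mass can be negative, as LeBrun's metrics \cite{LeBrun} and the Euclidean Reissner-Nordstr\"om metrics show. Alaee-Khuri-Kunduri \cite{AKK} found a substitute for positivity in dimension four when the manifold is \emph{toric}, meaning that it carries an effective isometric $T^2$ action compatible with the end. A different lower bound, in terms of a spinorial capacity, has since been obtained by Dai \cite{Dai}.

The end of such a manifold $(M,g)$ is asymptotic to a model metric $b$ with radial coordinate $r$ and cross-sections $\mathcal S_r$. With $d\mathcal V$ the $b$-volume form of $\mathcal S_r$, the mass is
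\begin{equation}\label{mass}
\mass(M,g)=\lim_{r\to\infty}\frac1{4\pi}\int_{\mathcal S_r}\mathbb U(g-b)(\partial_r)\,d\mathcal V,
\qquad \mathbb U(h)=\Div_b h-d\Tr_b h .
\end{equation}
If $M$ is simply connected then $M/T^2$ is a half-plane. Its boundary is divided into intervals called \emph{rods}, over each of which a circle subgroup collapses. The intervals and the subgroups make up the \emph{rod data set}. Kunduri-Lucietti \cite{KL1,KL2} and Li-Sun \cite{LiSun} constructed a Ricci flat toric metric $g_o$ with prescribed rod data and asymptotics, in general with conical singularities over the finite rods. This instanton, called the \emph{equilibrium geometry}, takes over the role of Euclidean space. The terms in the following statement are recalled in Section \ref{sec2}.

\begin{theorem}[{\cite[Theorem 1.7]{AKK}}]\label{main}
Suppose that $(M,g)$ is a simply connected toric 4-manifold of type ALE, ALF-$A_k$, or AF$_{\beta\ell}$, whose scalar curvature satisfies $R\geq0$. Conical singularities and corners are allowed over the finite rods. Let $g_o$ be the toric gravitational instanton with the asymptotic structure and rod data set of $g$, and denote by $\vartheta^n$, $\vartheta_o^n$ the logarithmic angle defects of $g$, $g_o$ along the rods $\Gamma_1,\dots,\Gamma_{N+1}$. Then
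\begin{equation}\label{ineq}
\mass(M,g)-\mass(M,g_o)\geq2\pi\sum_{n=1}^{N+1}\int_{\Gamma_n}(\vartheta^n-\vartheta^n_o)\,dz,
\end{equation}
with equality precisely when $(M,g)$ and $(M,g_o)$ are isometric.
\end{theorem}

The proof in \cite{AKK} renormalizes the infinite energy of a map into the hyperbolic plane, using Fermi coordinates on the target. The reduced energy is bounded below by means of a cut-and-paste construction at the axis, a geodesic deformation, estimates for the boundary terms of its variations, and a Sobolev inequality. Since the renormalization depends on the Fermi coordinates, separate expansions are required for each type of rod and each type of end.

The purpose of this note is to replace that argument by a pointwise identity. Let $G$, $G_o$ be the Gram matrices of the torus generators for the two metrics, and let $e^{2\sigma}$ be the ratio of the two orbit space metrics. On the half-plane $\{\rho>0\}$ consider
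\begin{equation}\label{Y}
Y=2\sigma\nabla\rho-\rho\nabla(2\sigma+\Tr S)-\frac\rho2\Tr\big(S\,G_o^{-1}\nabla G_o\big),
\qquad S=\log(G_o^{-1}G).
\end{equation}
This is modeled on the mass integrand with background $g_o$, with the difference of the metrics replaced by the logarithm of their ratio. Completing a square shows that $\Div Y\geq0$, so no energy functional, deformation, or cut-off is needed. The field does not depend on the basis of Killing fields, so all rods are treated at once. It is locally bounded, so the corners need not be excised. Finally, it agrees with the usual mass integrand up to quadratic terms, so all types of end are treated at once.

We start from the same data as \cite{AKK}, namely the Brill coordinates of $g$ with their boundary conditions, and the instanton $g_o$. These are the objects in terms of which Theorem \ref{main} is formulated, and we do not reprove their existence. Beyond this we quote only the standard curvature formulas for torus invariant metrics.

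Integrating the scalar curvature over the orbit space is the method of Brill \cite{Brill}, which was carried over to $T^2$ symmetry by Gibbons-Holzegel \cite{GH}. Subtracting the scalar curvature equation of $g_o$ is the idea of \cite{AKK}, and \eqref{Y} is a basis independent modification of the field $X$ in Section 3 of that paper. Lemma \ref{square} below is a pointwise form of the convexity of harmonic energy, which Schoen-Zhou \cite{SZ} applied to mass inequalities. Its proof by simultaneous diagonalization is a device familiar from the study of Donaldson's functional \cite{Donaldson,Simpson}. Divergence identities for pairs of maps also underlie black hole uniqueness \cite{Mazur}. The contribution here is the observation that the logarithm turns the entire comparison into such an identity.

Section \ref{sec2} fixes the setting. The identity is derived in Section \ref{sec3} and its boundary terms are evaluated in Section \ref{sec4}. Section \ref{sec5} completes the proof, and Section \ref{sec6} tests the resulting mass formula on an example.

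\section{Background and Setup}\label{sec2}

The first two subsections recall the framework of \cite[Section 2]{AKK}. Throughout, $\nabla$, $\Div$, $\Delta$ are the Euclidean operators of the half-plane $H=\{(\rho,z)\mid\rho>0\}$.

\subsection{Brill coordinates}\label{brill}
The union of the principal orbits is $H\times T^2$, with $2\pi$-periodic angles $\phi^1,\phi^2$, and on it the metric is smooth and takes the form
\begin{equation}\label{metric}
g=e^{2\alpha}(d\rho^2+dz^2)+G_{ij}(d\phi^i+A^i)(d\phi^j+A^j).
\end{equation}
Here $\alpha$, $G_{ij}$ are functions and $A^i$ are 1-forms on $H$. The \emph{corners} $z_1<\dots<z_N$ divide the $z$-axis into the rods $\Gamma_n$. Along $\Gamma_n$ the kernel of $G$ is spanned by a primitive vector $\mathbf v_n\in\mathbb Z^2$, and the \emph{logarithmic angle defect} is
\begin{equation}\label{defect}
\vartheta^n=\lim_{\rho\to0}\log\frac{\rho e^\alpha}{\sqrt{G(\mathbf v_n,\mathbf v_n)}} .
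\end{equation}
It vanishes on the two semi-infinite rods. Put
\[
u=\tfrac12\log\det G,\qquad J=G^{-1}\nabla G,\qquad |J|^2=\Tr(J_\rho^2+J_z^2),\qquad dA^i=F^i\,d\rho\wedge dz .
\]
The curvature of metrics of the form \eqref{metric} is computed in \cite[Section 4]{Lott} and \cite[Appendix A]{Harmark}. The scalar curvature is given by
\begin{equation}\label{scalar}
e^{2\alpha}R+\tfrac12e^{-2\alpha}G(F,F)=-2\Delta(\alpha+u)-|\nabla u|^2-\tfrac14|J|^2 .
\end{equation}
If $g$ is Ricci flat then the twist vector $e^{u-2\alpha}GF$ is constant, and if this constant is zero then $\Div(e^uJ)=0$.

\subsection{Model geometries}\label{models}
At infinity and near each point of the axis, $g$ is asymptotic in Brill coordinates to a model metric $\mathring g$. Norms and the connection $\mathring\nabla$ below are those of the model, and $\psi^1,\psi^2$ denote constant linear combinations of $\phi^1,\phi^2$.

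\smallskip\noindent\emph{The end.} In the ALE case $\psi=(\phi^1/p,\ \phi^2+q\phi^1/p)$ for coprime integers $p\geq1$ and $q$, and
\begin{equation}\label{ALE}
b=dr^2+r^2\big(d\theta^2+\sin^2\theta\,(d\psi^1)^2+\cos^2\theta\,(d\psi^2)^2\big),\qquad z+i\rho=\tfrac1{2p}r^2e^{2i\theta}.
\end{equation}
In the remaining cases $\psi=(\phi^1+\beta\ell\phi^2,\ \phi^2)$ for constants $\ell>0$ and $\beta$, and
\begin{equation}\label{ALF}
b=dr^2+r^2\big(d\theta^2+\sin^2\theta\,(d\psi^1)^2\big)+\ell^2\big(d\psi^2+k\cos^2\tfrac\theta2\,d\psi^1\big)^2,\qquad z+i\rho=\ell re^{i\theta}.
\end{equation}
This includes the types ALF-$A_{k-1}$ and, for $k=0$, AF$_{\beta\ell}$. As in \cite{AKK}, the mass is evaluated in these coordinates. For some $\kappa>0$ we have
\begin{equation}\label{hend}
|g-b|+r|\mathring\nabla(g-b)|=O(\varepsilon),\qquad
\varepsilon=\begin{cases}r^{-1-\kappa}&\text{for \eqref{ALE},}\\ r^{-\frac12-\kappa}&\text{for \eqref{ALF}.}\end{cases}
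\end{equation}

\smallskip\noindent\emph{Rods.} Near an interior point of $\Gamma_n$, take angles with $\partial_{\psi^1}=\mathbf v_n$. There are smooth functions $a,c_1,c_2,c_3$ of $z$, with $c_1,c_2>0$, and a number $\zeta>0$ such that
\begin{equation}\label{hrod}
\begin{gathered}
\mathring g=e^{2a}(d\rho^2+dz^2)+c_1^2\rho^2(d\psi^1+c_3\,d\psi^2)^2+c_2^2(d\psi^2)^2,\\
|g-\mathring g|+\rho|\mathring\nabla(g-\mathring g)|=O(\varepsilon),\qquad\varepsilon=\rho^{1+\zeta}.
\end{gathered}
\end{equation}
In particular $\vartheta^n=a-\log c_1$.

\smallskip\noindent\emph{Corners.} Near $z_n$, take angles with $\partial_{\psi^1}=\mathbf v_{n+1}$ and $\partial_{\psi^2}=\mathbf v_n$. There are positive constants $c_1,c_2,\lambda$ such that, in the polar coordinates given by $z-z_n+i\rho=\frac\lambda2r^2e^{2i\theta}$,
\begin{equation}\label{hcorner}
\begin{gathered}
\mathring g=dr^2+r^2\big(d\theta^2+c_1^2\sin^2\theta\,(d\psi^1)^2+c_2^2\cos^2\theta\,(d\psi^2)^2\big),\\
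|g-\mathring g|+r|\mathring\nabla(g-\mathring g)|=O(\varepsilon),\qquad\varepsilon=r^2.
\end{gathered}
\end{equation}
In \cite{AKK} the scale $\lambda$ is set to $1$, whereas we leave it free.

\smallskip
The instanton $g_o$ is a Ricci flat metric of the same kind, with the same $b$, $\Gamma_n$, and $\mathbf v_n$; see \cite{KL1,KL2} and \cite[Section 4]{LiSun} for its construction and regularity. The coefficients $a$, $c_i$, $\lambda$ of its local models may differ from those of $g$. Quantities belonging to $g_o$ carry the label $o$.

\subsection{Estimates in an orthonormal frame}
Each of the models can be written as
\[
\mathring g=e^{2a}(d\rho^2+dz^2)+|P\,d\phi|^2
\]
with an invertible matrix $P(\rho,z)$, read off from the two squared angular 1-forms in the order displayed. For $b$ we have $\det P=\rho$. Set
\[
K=(\nabla P)P^{-1},\qquad \hat G=P^{-t}GP^{-1},\qquad \hat A=e^{-a}PA .
\]
In the $\mathring g$-orthonormal coframe $(e^ad\rho,\,e^adz,\,P\,d\phi)$ the matrix of $g$ is
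\begin{equation}\label{block}
\begin{pmatrix}e^{2(\alpha-a)}I+\hat A^t\hat G\hat A&\hat A^t\hat G\\ \hat G\hat A&\hat G\end{pmatrix}.
\end{equation}
We write $f=O_1(\delta)$ if $|f|+\rho|\nabla f|=O(\delta)$. For a $T^2$-invariant tensor, this notation refers to its components in the above coframe. Since $\varepsilon\to0$ in each regime, a smooth function of quantities that are $O_1(\varepsilon)$ equals its first order Taylor polynomial up to $O_1(\varepsilon^2)$.

\begin{lemma}\label{frame}
For each model, $\rho\nabla a$ and $\rho K$ are bounded, and an invariant tensor $h$ is $O_1(\delta)$ if and only if $|h|+\rho e^a|\mathring\nabla h|=O(\delta)$. Moreover
\begin{equation}\label{est}
\alpha-a,\ \ \hat G-I,\ \ \hat A=O_1(\varepsilon),\qquad\quad \rho\,PJP^{-1}=\rho(K+K^t)+O(\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
A constant linear change of the angles does not affect $K$. For \eqref{ALE} and \eqref{hcorner}, $e^{-a}$ is a constant multiple of $r$, and
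\[
K=\diag\big(\nabla\log(r\sin\theta),\nabla\log(r\cos\theta)\big),\qquad \rho|\nabla\log r|=\rho|\nabla\theta|=\sin\theta\cos\theta .
\]
For \eqref{ALF}, $a$ is constant and the nonzero entries of $\rho K$ are $\nabla\rho$ and $k\ell^2\nabla\cos^2\frac\theta2$. For \eqref{hrod},
\begin{equation}\label{Krod}
K=\begin{pmatrix}\nabla\log(c_1\rho)&\rho c_1c_2^{-1}\nabla c_3\\0&\nabla\log c_2\end{pmatrix}.
\end{equation}
This proves the first claim. Hence the exterior derivatives of the coframe, and with them the connection coefficients, are $O(\rho^{-1}e^{-a})$, which gives the second claim.

As $\rho e^a\leq r$ in the end and at corners, and $a$ is bounded near an interior point of a rod, we obtain $g-\mathring g=O_1(\varepsilon)$ in every case. Now read off $\hat G$, then $\hat A$, then $\alpha-a$ from \eqref{block}. Lastly, differentiating $G=P^t\hat GP$ gives $PJP^{-1}=K+\hat G^{-1}K^t\hat G+\hat G^{-1}\nabla\hat G$.
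\end{proof}

The following standard relations hold for $g_o$ by construction. We include the argument because it is also used for the converse part of rigidity.

\begin{lemma}\label{weyl}
A Ricci flat metric as above satisfies $F=0$, $\det G=\rho^2$, and $\Div(\rho J)=0$.
\end{lemma}

\begin{proof}
Near an interior point of a rod, $e^u=O(\rho)$, and differentiating $A=e^aP^{-1}\hat A$ gives $PF=O(\varepsilon/\rho)$. The constant vector $e^{u-2\alpha}GF=e^{u-2\alpha}P^t\hat GPF$ therefore vanishes. Thus $F=0$ and $\Div(e^uJ)=0$. Taking the trace shows that $e^u$ is harmonic. It vanishes on $\partial H$ and $e^u/\rho\to1$ at infinity, so the maximum principle yields $(1-\delta)\rho\leq e^u\leq(1+\delta)\rho$ for all $\delta>0$.
\end{proof}

\section{The Divergence Identity}\label{sec3}

The matrix $G_o^{-1}G$ is diagonalizable with positive eigenvalues, so its principal logarithm $S$ is smooth on $H$. Set $\sigma=\alpha-\alpha_o$, define $Y$ by \eqref{Y}, and let
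\[
Q=|J|^2-|J_o|^2-2\Tr(J_o\cdot\nabla S).
\]

\begin{lemma}\label{square}
We have $Q\geq0$, and $\nabla\Tr(S^2)=0$ wherever $Q=0$.
\end{lemma}

\begin{proof}
A constant change of basis conjugates $J$, $J_o$, and $S$. At a given point we may therefore assume that $G_o=I$ and $S=\diag(s_1,s_2)$. Let a prime denote $\partial_\rho$ or $\partial_z$, and at that point put
\[
x_{ij}=(G_o')_{ij},\qquad y_{ij}=e^{-(s_i+s_j)/2}G'_{ij},\qquad t_{ij}=\frac{s_j-s_i}2,\qquad\mu_{ij}=\frac{t_{ij}}{\sinh t_{ij}},
\]
with $\mu_{ij}=1$ if $t_{ij}=0$. Differentiating $G=G_oe^S$ and using $(e^S)'=\int_0^1e^{\tau S}S'e^{(1-\tau)S}d\tau$ gives
\[
S'_{ij}=\mu_{ij}\big(y_{ij}-e^{t_{ij}}x_{ij}\big).
\]
Since $x,y,\mu$ are symmetric and $t$ is antisymmetric, the contribution of this derivative to $Q$ is
\[
\sum_{i,j}\big(y_{ij}^2-x_{ij}^2-2x_{ij}S'_{ij}\big)
=\sum_{i,j}(y_{ij}-\mu_{ij}x_{ij})^2+\sum_{i,j}\big(2\mu_{ij}\cosh t_{ij}-1-\mu_{ij}^2\big)x_{ij}^2 .
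\]
The inequalities $\tanh|t|\leq|t|\leq\sinh|t|$ say that $0<\mu_{ij}\leq1\leq\mu_{ij}\cosh t_{ij}$, so the last sum is nonnegative. The one before it is at least $\sum_i(y_{ii}-x_{ii})^2=\sum_i(S'_{ii})^2$. Both claims follow, because $(\Tr S^2)'=2\sum_is_iS'_{ii}$.
\end{proof}

\begin{proposition}\label{identity}
On $H$ it holds that
\begin{equation}\label{div}
\rho^{-1}\Div Y=e^{2\alpha}R+\tfrac12e^{-2\alpha}G(F,F)+\tfrac14|\nabla\Tr S|^2+\tfrac14Q .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=\frac12\Tr S$. By Lemma \ref{weyl} we have $F_o=0$, $u_o=\log\rho$, and $u=\log\rho+Z$. Subtracting \eqref{scalar} for $g_o$ from \eqref{scalar} for $g$ gives
\[
e^{2\alpha}R+\tfrac12e^{-2\alpha}G(F,F)=-2\Delta(\sigma+Z)-2\rho^{-1}\partial_\rho Z-|\nabla Z|^2-\tfrac14\big(|J|^2-|J_o|^2\big).
\]
On the other hand, since $\Div(\rho J_o)=0$,
\[
\rho^{-1}\Div Y=-2\Delta(\sigma+Z)-2\rho^{-1}\partial_\rho Z-\tfrac12\Tr(J_o\cdot\nabla S).
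\]
The difference of these two equations is \eqref{div}.
\end{proof}

\section{The Boundary Integrals}\label{sec4}

We first consider the axis, including the corners.

\begin{lemma}\label{axis}
Both $\sigma$ and $Y$ are bounded on bounded subsets of $H$. The function $\sigma$ is $C^1$ up to the interior of each rod $\Gamma_n$, and there
\[
\partial_\rho\sigma=0,\qquad\quad\lim_{\rho\to0}Y_\rho=2(\vartheta^n-\vartheta^n_o).
\]
\end{lemma}

\begin{proof}
Fix a point of $\partial H$, let $(a,P)$ and $(a_o,P_o)$ be the local models of $g$ and $g_o$ there, and put $\Lambda=PP_o^{-1}$. At a corner, $a-a_o$ is constant and $\Lambda$ is a constant positive diagonal matrix. At an interior point of a rod, $a-a_o$ is a smooth function of $z$ and $\Lambda=\diag(c_1/c_{1}^o,\,c_2/c_{2}^o)+O(\rho)$. In both cases $\Lambda$ tends to a positive diagonal matrix $\Lambda_*$ as we approach the point, and by \eqref{est}
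\begin{equation}\label{limit}
\sigma=a-a_o+O_1(\varepsilon+\varepsilon_o),\qquad P_oSP_o^{-1}=\log\big(\hat G_o^{-1}\Lambda^t\hat G\Lambda\big)\longrightarrow2\log\Lambda_* .
\end{equation}
Lemma \ref{frame} also bounds $\rho\nabla\sigma$, $\rho P_oJ_oP_o^{-1}$, and $\rho\nabla\Tr S=\rho\Tr J-\rho\Tr J_o$. So $\sigma$ and every term of \eqref{Y} are bounded near the point, and the first claim follows by compactness.

On a rod, \eqref{limit} gives $\nabla\sigma=\nabla(a-a_o)+O(\rho^{\zeta}+\rho^{\zeta_o})$, which proves the statements about $\sigma$. By \eqref{est} and \eqref{Krod}, the $\rho$-components of $\rho PJP^{-1}$ and $\rho P_oJ_oP_o^{-1}$ both tend to $\diag(2,0)$. Hence $\rho\,\partial_\rho\Tr S\to0$, and
\[
Y_\rho\longrightarrow2(a-a_o)-2\log(c_1/c_1^o)=2(\vartheta^n-\vartheta_o^n).\qedhere
\]
\end{proof}

Next let $C_L\subset H$ be the semicircle $\rho^2+z^2=L^2$, with Euclidean outer unit normal $\nu$ and arclength $ds$.

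\begin{lemma}\label{infinity}
The flux at infinity is
\[
\lim_{L\to\infty}\int_{C_L}Y\cdot\nu\,ds=\frac1\pi\big(\mass(M,g)-\mass(M,g_o)\big).
\]
\end{lemma}

\begin{proof}
Here both metrics have the model $b$. The cross-section $\mathcal S_r$ lies over a semicircle $C_L$, with $\partial_r=e^{-a}\nu$ and $d\mathcal V=\rho e^a\,ds\,d\phi^1d\phi^2$. By \eqref{mass} and the linearity of $\mathbb U$,
\[
\mass(M,g)-\mass(M,g_o)=\pi\lim_{L\to\infty}\int_{C_L}\rho\,\mathbb U(g-g_o)(\nu)\,ds .
\]
For every type of end $L\varepsilon^2=O(r^{-2\kappa})$, so it is enough to show that
\begin{equation}\label{goal}
\rho\,\mathbb U(g-g_o)(\nu)=Y\cdot\nu+O(\varepsilon^2).
\end{equation}

Let $D=\hat G-\hat G_o$. By \eqref{block} and \eqref{est} we have $g-g_o=h+B+O_1(\varepsilon^2)$, where $h$ is the tensor with block diagonal matrix $\diag(2\sigma I,D)$ and $B$ consists of the off-diagonal blocks. By Lemma \ref{frame}, the remainder contributes $O(\varepsilon^2)$ to the left side of \eqref{goal}. The tensor $B$ contributes nothing, since the $b$-isometry $\phi\mapsto-\phi$ reverses its sign while fixing $\nu$ and all invariant functions. For $h$ we use the coordinate formula
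\[
(\Div_bh)_l=\frac1{\sqrt{\det b}}\,\partial_m\big(\sqrt{\det b}\;h^m_l\big)-\frac12h^{mn}\partial_lb_{mn},\qquad\sqrt{\det b}=\rho e^{2a}.
\]
The terms containing $\nabla a$ cancel, and the $(\rho,z)$-components of $\Div_bh$ are
\[
2\nabla\sigma+2\sigma\nabla\log\rho-\tfrac12\Tr\big(D(K+K^t)\big).
\]
Since $\Tr_bh=4\sigma+\Tr D$, it follows that
\[
\rho\,\mathbb U(h)(\nu)=\Big(2\sigma\nabla\rho-\rho\nabla(2\sigma+\Tr D)-\frac\rho2\Tr\big(D(K+K^t)\big)\Big)\cdot\nu .
\]
This equals $Y\cdot\nu+O(\varepsilon^2)$, because $D=O_1(\varepsilon)$, $\rho K$ is bounded, and by \eqref{est}
\[
PSP^{-1}=\log(\hat G_o^{-1}\hat G)=D+O_1(\varepsilon^2),\qquad\rho\,PJ_oP^{-1}=\rho(K+K^t)+O(\varepsilon).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

By Proposition \ref{identity}, Lemma \ref{square}, and $R\geq0$, we have $\Div Y\geq0$. Apply the divergence theorem on $\{\rho>\delta,\ \rho^2+z^2<L^2\}$ and let $\delta\to0$. The interior integral converges monotonically, and the boundary integrals converge by Lemma \ref{axis} and bounded convergence. The axis, whose outer normal is $-\partial_\rho$, contributes $-2\sum_n\int_{\Gamma_n}(\vartheta^n-\vartheta^n_o)\,dz$ once $L$ is large. Letting $L\to\infty$ and using Lemma \ref{infinity}, we arrive at the mass formula
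\begin{equation}\label{formula}
\begin{split}
\mass(M,g)&-\mass(M,g_o)-2\pi\sum_{n=1}^{N+1}\int_{\Gamma_n}(\vartheta^n-\vartheta^n_o)\,dz\\
&=\pi\int_H\Big(e^{2\alpha}R+\tfrac12e^{-2\alpha}G(F,F)+\tfrac14|\nabla\Tr S|^2+\tfrac14Q\Big)\rho\,d\rho\,dz .
\end{split}
\end{equation}
Each term of the integrand is nonnegative, which proves \eqref{ineq}.

Suppose that equality holds. Then $F$, $Q$, and $\Div Y$ vanish identically. By Lemma \ref{square} the function $\Tr(S^2)=s_1^2+s_2^2$ is constant, and it tends to zero at infinity. Thus $S=0$, that is $G=G_o$, and consequently $0=\Div Y=-2\rho\Delta\sigma$. By Lemma \ref{axis}, the even reflection of $\sigma$ across the axis is harmonic in the plane away from the corners, and is bounded near them. These singularities are therefore removable. As $\sigma\to0$ at infinity, Liouville's theorem gives $\alpha=\alpha_o$. Finally, $F=F_o=0$ implies that $A^i-A_o^i=df^i$ for functions $f^i$ on $H$, and the map $\phi^i\mapsto\phi^i+f^i(\rho,z)$ pulls $g_o$ back to $g$ on $H\times T^2$. This isometry extends to the metric completions, which are $(M,g)$ and $(M,g_o)$.

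Conversely, if $g$ is isometric to $g_o$ then it is Ricci flat, and Lemma \ref{weyl} applies to it. The proof of \eqref{ineq} is then valid with the two metrics interchanged. This gives the reverse inequality, and hence equality. \qed

\begin{remark}
The condition $\det(\mathbf v_n,\mathbf v_{n+1})=\pm1$, which makes $M$ a manifold at the corners, was used only through the linear independence of the two vectors. The proof therefore applies unchanged to a pair $g,g_o$ with orbifold corners satisfying \eqref{hcorner}.
\end{remark}

\section{An Example}\label{sec6}

Fix $\ell,m_o>0$. For $m>-m_o$, the Euclidean Reissner-Nordstr\"om metric
\[
g=\ell^2U(d\phi^2)^2+\frac{dt^2}U+(t+m)^2\big(d\theta^2+\sin^2\theta\,(d\phi^1)^2\big),\qquad U=\frac{t^2-m_o^2}{(t+m)^2},\quad t>m_o,
\]
is scalar flat and AF$_0$, with Brill coordinates $\rho=\ell\sqrt{t^2-m_o^2}\,\sin\theta$ and $z=\ell t\cos\theta$. The rod data do not depend on $m$, and $g_o$ is the Schwarzschild metric obtained for $m=m_o$. The mass is $4\pi\ell m$. The finite rod has length $2\ell m_o$, and on it $e^{\vartheta}=(m+m_o)^2/(\ell m_o)$. With $w=(m+m_o)/(2m_o)$, the left side of \eqref{formula} is thus $8\pi\ell m_o(w-1-\log w)$, as found in \cite[Section 8]{AKK}.

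On the right side $R$, $F$, and $\Tr S$ vanish, while
\[
\sigma=\log\frac{t+m}{t+m_o},\qquad S=\diag(2\sigma,-2\sigma),\qquad Q=8|\nabla\sigma|^2 .
\]
That side therefore equals
\[
4\pi\ell\int_{m_o}^\infty(t^2-m_o^2)\,\sigma'(t)^2\,dt=8\pi\ell m_o(w-1-\log w),
\]
in agreement with \eqref{formula}. Note that $\sigma=\log w$ at the corners, which is why the scale $\lambda$ in \eqref{hcorner} is allowed to depend on the metric.

\end{document}
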